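\documentclass[12pt, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Ell}{\operatorname{Ell}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CY}{\mathrm{CY}}

\title{Chern numbers and elliptic genera of open varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
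Mixed Hodge theory extends the $\chi_y$ genus to non-compact varieties, and Bouaziz has raised the problem of doing the same for the elliptic genus. We settle this problem for two kinds of extension: those given by characteristic numbers of a normal crossings compactification, and those, however defined, which satisfy the Mayer--Vietoris formula for semistable degenerations. In both senses, the only Chern numbers which extend are the linear combinations of coefficients of $\chi_y$. This remains true if one only asks to pass from compact Calabi-Yau manifolds to log Calabi-Yau varieties. As a consequence, the elliptic genus extends to open Calabi-Yau varieties of dimension $d$ exactly when $d\leq 11$ or $d=13$. We also show that the character of the log chiral de Rham complex of a log Calabi-Yau pair is independent of the compactification exactly when $d\leq 3$.
\end{abstract}

\section{Introduction and statement of results}

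This paper determines which Chern numbers make sense for a smooth variety that is not compact. We begin with the case that motivates the question, the elliptic genus. Our conventions are collected in \ref{context}.

\subsection{The compact story}
For a vector bundle $\mathcal{E}$ put
$$\Ell(\mathcal{E})=\bigotimes_{n\geq 1}\wedge_{-yq^{n-1}}\mathcal{E}\otimes\wedge_{-y^{-1}q^{n}}\mathcal{E}^{*}\otimes\operatorname{Sym}_{q^{n}}\mathcal{E}\otimes\operatorname{Sym}_{q^{n}}\mathcal{E}^{*}.$$
The elliptic genus of a smooth projective $X$ is $\Ell_X=\chi(X,\Ell(\Omega^1_X))$. Its coefficients are Chern numbers, and its value at $q=0$ is $\chi_{-y}(X)$. Borisov and Libgober \cite{BL1} identified it with the character of the cohomology of the chiral de Rham complex of \cite{MSV}. They also proved that for Calabi-Yau $X$ it is, up to a power of $y$, a weak Jacobi form.

The elliptic genus survives the passage to singular varieties. Totaro \cite{Tot} showed that it accounts for all Chern numbers invariant under flops (see also \cite{Wang}), and it is defined for log terminal singularities in \cite{BL2}.

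\subsection{The problem for open varieties}
Let $(X,D)$ be a \emph{log pair}, that is, a smooth projective variety with a simple normal crossings divisor. We call $X^*=X\setminus D$ its \emph{interior}. By Deligne's theory \cite{Del}, the polynomial
$$\chi_y(X^*)=\sum_p\chi^p(X^*)\,y^p,\qquad \chi^p(X^*)=\chi(X,\Omega^p_X(\log D)),$$
depends only on the interior. The pair is \emph{log Calabi-Yau} if $K_X+D\sim0$, and its interior is then called an \emph{open Calabi-Yau variety}. We allow $D=\emptyset$.

Bouaziz \cite{Bou} asks for an elliptic genus of open varieties in the same spirit. He constructs a sheaf of vertex algebras $\Omega^{ch}_X(\log D)$ whose cohomology has character
$$\Ell_{X,D}=\chi\big(X,\Ell(\Omega^1_X(\log D))\big).$$
For log Calabi-Yau pairs of dimension $d$, he proves that this is a section of the line bundle $\Theta^{\otimes d}$ on $\mathbf{C}^*/q^{\bZ}$ with automorphy factor $(-y)^{-d}$. He points out that the character depends on the compactification in general, and leaves the problem open.

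The invariant $\chi_y$ has two properties, either of which one might ask of a solution.

\smallskip\noindent\emph{Locality.} A \emph{Chern number of pairs} is a function
$$(X,D)\mapsto\int_XP\big(c_i(T_X),\,c_i(T_X(-\log D))\big),$$
with $P$ a rational polynomial. An invariant of open varieties is \emph{local} if its coefficients are Chern numbers of pairs. By Riemann--Roch, this covers the Euler characteristics of all sheaves built by tensor operations from the tangent, log tangent and normal bundles of the strata, symmetrically in the components of $D$.

\smallskip\noindent\emph{Gluing.} A semistable degeneration cuts its general fibre $U$ into pieces $U_J$, which are torus bundles over the open strata of the central fibre. An invariant $F$ satisfies the \emph{gluing formula} if
\begin{equation}\label{glue}
F(U)=\sum_{J\neq\emptyset}(-1)^{|J|-1}F(U_J).
\end{equation}
The precise definition is in \ref{degen}. For invariants of open Calabi-Yau varieties we impose \eqref{glue} only for Calabi-Yau degenerations. Here nothing is assumed about how $F$ is constructed.

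\subsection{Results of this paper}

\begin{theorem}\label{main}
For $d\geq1$ the following are equivalent.
\begin{enumerate}
\item The elliptic genus of compact Calabi-Yau $d$-folds extends to an invariant of open Calabi-Yau $d$-folds satisfying the gluing formula.
\item It extends to a local invariant of open Calabi-Yau $d$-folds.
\item $d\leq 11$ or $d=13$.
\end{enumerate}
When they hold, there is an extension with both properties which is a section of $\Theta^{\otimes d}$ and equals $\chi_{-y}$ at $q=0$. If the words ``Calabi-Yau'' are deleted, then each of (1) and (2) is equivalent to $d\leq2$.
\end{theorem}

The dimensions in (3) are those in which $\chi_y$ already determines the elliptic genus of a Calabi-Yau manifold \cite{BL1}. Theorem \ref{main} comes from two classification results, which apply to every Chern number.

\begin{theorem}\label{thmglue}\leavevmode
\begin{enumerate}
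\item Every invariant of smooth $d$-folds which has values in an abelian group and satisfies the gluing formula is a linear function of $\chi^0,\dots,\chi^d$.
\item A Chern number of compact Calabi-Yau $d$-folds extends to an invariant of open Calabi-Yau $d$-folds satisfying the gluing formula if and only if it is a linear combination of the $\chi^p$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmlocal}\leavevmode
\begin{enumerate}
\item A Chern number of pairs depends only on the interior if and only if it is a linear combination of the $\chi^p$.
\item The same holds for Chern numbers of log Calabi-Yau pairs, when only log Calabi-Yau compactifications are compared.
\end{enumerate}
\end{theorem}

Finally, we find where Bouaziz's character ceases to be an invariant of the interior. Put
$$\theta(x)=\prod_{n\geq1}(1-q^{n-1}x)(1-q^nx^{-1}),\qquad G=\frac{\theta(y)}{\prod_{n\geq1}(1-q^n)^{2}}.$$

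\begin{theorem}\label{thmchar}
For log Calabi-Yau pairs of dimension $d\leq3$, the character $\Ell_{X,D}$ depends only on $X^*$. For every $d\geq4$, the variety
$$\big(\bA^3\setminus\{v_1v_2v_3=1\}\big)\times(\mathbf{C}^*)^{d-3}$$
has two log Calabi-Yau compactifications whose characters differ by $G^d\sum_{n\geq1}\sigma_3(n)q^n$.
\end{theorem}

\begin{remark}
These theorems say nothing about invariants which are neither local nor compatible with gluing. They also allow invariants of an open variety together with extra data, such as the boundary multiplicities of \cite{BL2}.
\end{remark}

\subsection{The main geometric idea}
Both Calabi-Yau statements rest on the affine varieties
$$\{v_1\cdots v_k=f(x)\}\subset\bA^k\times(\mathbf{C}^*)^n.$$
To compactify one of them, we blow up a toric variety $k-1$ times. The result depends on the order of the blow-ups, but its interior does not.

For Theorem \ref{thmglue} we cut anticanonical hypersurfaces into such varieties. The multiplicities of the pieces are determined by Ehrhart polynomials, and these carry too little information to recover any Chern number other than the $\chi^p$.

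For Theorem \ref{thmlocal} we attach one series to the interior and another to the boundary. Invariance under blowing up corners forces the boundary series to be the Todd series. Exchanging two of the blow-ups above then forces the interior series to be trigonometric too.

\subsection{Related work and context}\label{context}
The first parts of Theorems \ref{thmglue} and \ref{thmlocal} are the easier ones. They are close to the observation of Brasselet, Sch\"urmann and Yokura \cite{BSY} that $\chi_y$ is the most general genus which is additive on all varieties. Additivity has no meaning among Calabi-Yau varieties, since removing a subvariety leaves the class, so the second parts need a different method.

Guzman \cite{Guz} studies a double point cobordism ring of log pairs and its quotient by toroidal blow-ups. That quotient does not identify all compactifications of an open variety. The blow-ups of section 3 are those familiar from cluster varieties \cite{GHK}, and our affine varieties occur as local models in the Gross--Siebert program \cite{GS}. Lemma \ref{ehrhart} follows the idea of Betke and Kneser \cite{BK}, applied to nearby fibres of hypersurfaces in \cite{KS}. The equation solved at the end of section 4 is of the kind that characterises the genus of Krichever and H\"ohn \cite{Kri,Hoh}.

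All varieties are complex, quasi-projective and of pure dimension, and they may be disconnected. An \emph{invariant} is a function on isomorphism classes which is additive on disjoint unions. It takes values in a $\bQ$-vector space unless we say otherwise. A compact Calabi-Yau manifold is a smooth projective variety with $K_X\sim0$. We write $\bT=\mathbf{C}^*$, and $N^\times$ for the complement of the zero section in a line bundle $N$.

\section{The gluing formula}

\subsection{Degenerations}\label{degen}

\begin{definition}
A \emph{degeneration} consists of a flat projective morphism $\cX\to C$ from a smooth variety to a smooth connected pointed curve $(C,0)$, and a divisor $\cD\subset\cX$, such that:
\begin{itemize}
\item the fibre $\cX_0=\sum Y_i$ is reduced, and $\cX_0+\cD$ has simple normal crossings;
\item over $C\setminus0$, the variety $\cX$ and all strata of $\cD$ are smooth over $C$.
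\end{itemize}
It is \emph{Calabi-Yau} if $K_{\cX}+\cX_0+\cD\sim0$.
\end{definition}

By generic smoothness, the second condition can be arranged by deleting finitely many points of $C\setminus0$. We do this without comment.

For $J\neq\emptyset$, let $Y_J^*$ be the set of points of $\cX\setminus\cD$ which lie on $Y_j$ exactly for $j\in J$. The \emph{piece} $U_J$ is the fibre product over $Y_J^*$ of the bundles $\cO(Y_j)^\times$, where $j$ runs over all but one element of $J$. The choice of omitted element does not matter, since $\bigotimes_{j\in J}\cO(Y_j)$ is trivial on $Y_J^*$. The gluing formula is \eqref{glue} with $U=\cX_t\setminus\cD$ for $t\neq0$. When $\cX_0$ is smooth it expresses deformation invariance.

\begin{lemma}\label{consistent}
The invariant $\chi_y$ satisfies the gluing formula. The pieces of a Calabi-Yau degeneration are open Calabi-Yau varieties.
\end{lemma}

\begin{proof}
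Give $Y_J=\bigcap_{j\in J}Y_j$ the boundary cut out by $\cD$ and the other $Y_i$. Compactify $U_J$ by the fibre product $\overline U_J$ of the bundles $\bP(\cO(Y_j)\oplus\cO)$. In the Calabi-Yau case, $Y_J$ and $\overline U_J$ are log Calabi-Yau by adjunction.

Let $\mathcal{E}=\Omega^1_{\cX/C}(\log(\cX_0+\cD))$. In $K$-theory, $\mathcal{E}|_{Y_J}$ is the log cotangent bundle of $Y_J$ plus a trivial bundle of rank $|J|-1$. Its pullback to $\overline U_J$ is therefore the class of the log cotangent bundle of $\overline U_J$, and $\chi(Y_J,\wedge^p\mathcal{E})=\chi^p(U_J)$. Flatness and the resolution of $\cO_{\cX_0}$ by the sheaves $\cO_{Y_J}$ give
$$\chi(\cX_t,\wedge^p\mathcal{E})=\chi(\cX_0,\wedge^p\mathcal{E})=\sum_J(-1)^{|J|-1}\chi(Y_J,\wedge^p\mathcal{E}).\qedhere$$
\end{proof}

\begin{remark}
The same proof applies with $\Ell$ in place of $\wedge^p$. Thus $\Ell_{X,D}$ satisfies \eqref{glue} as a function of pairs. The difficulty lies entirely in forgetting the compactifications.
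\end{remark}

\begin{definition}
Let $\cG_d$ be the abelian group generated by the isomorphism classes of smooth $d$-folds, modulo disjoint unions and the relations \eqref{glue}. Define $\cG_d^{\CY}$ in the same way from open Calabi-Yau $d$-folds and Calabi-Yau degenerations.
\end{definition}

Products of varieties make $\cG=\bigoplus\cG_d$ a ring.

\subsection{Arbitrary open varieties}
The next result contains Theorem \ref{thmglue}(1).

\begin{theorem}
The ring $\cG$ is the polynomial ring on $\alpha=[\bA^1]$ and $\gamma=[\bT]$. The map $(\chi^0,\dots,\chi^d):\cG_d\to\bZ^{d+1}$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $S\subset U$ be a smooth closed divisor with normal bundle $N$. Choose a compactification of $U$ in which the boundary and $\overline S$ together have simple normal crossings. Deformation to the normal cone of $\overline S$ gives
\begin{equation}\label{cone}
[U]=[U\setminus S]+[N]-[N^\times].
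\end{equation}

We claim that $[E]=\alpha^i\gamma^j[B]$ whenever $E\to B$ is a fibre product of $i$ line bundles and $j$ punctured line bundles. Use induction on $\dim B$. For a smooth closed divisor $S\subset B$, formula \eqref{cone} and the inductive hypothesis give
$$[B]=[B\setminus S]+(\alpha-\gamma)[S],\qquad [E]=[E|_{B\setminus S}]+\alpha^i\gamma^j(\alpha-\gamma)[S].$$
So $[E]-\alpha^i\gamma^j[B]$ is unchanged when $S$ is removed. By Bertini's theorem, finitely many such removals trivialise the line bundles, and the claim follows. Formula \eqref{cone} now reads
\begin{equation}\label{scissor}
[U]=[U\setminus S]+(\alpha-\gamma)[S].
\end{equation}

Removing boundary components one at a time shows that projective varieties generate $\cG$ over $\bZ[\alpha,\gamma]$. Consider a degeneration with $\cD=\emptyset$ and $\cX_0=Y_1\cup_SY_2$, and let $N$ be the normal bundle of $S$ in $Y_1$. By \eqref{glue} and \eqref{scissor},
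$$[\cX_t]=[Y_1]+[Y_2]-(2\alpha-\gamma)[S]=[Y_1]+[Y_2]-[\bP(N\oplus\cO)].$$
This is the double point relation. Levine and Pandharipande \cite{LP} prove that smooth projective varieties modulo this relation form the complex cobordism ring. That ring is generated by projective spaces and the Milnor hypersurfaces
$$H_{m,n}=\{x_0z_0+\dots+x_mz_m=0\}\subset\bP^m\times\bP^n,\qquad m\leq n,$$
see \cite{Sto}. The divisor $x_m=0$ in $H_{m,n}$ is $H_{m-1,n}$, and its complement is $\bA^m\times\bP^{n-1}$. Hence \eqref{scissor} places all these generators in $\bZ[\alpha,\gamma]$.

Finally, $\chi_y(\alpha^{d-j}\gamma^j)=(1+y)^j$, and these form a basis of the integer polynomials of degree at most $d$.
\end{proof}

\section{Cutting up Calabi-Yau hypersurfaces}

We now prove Theorem \ref{thmglue}(2). In this section brackets denote classes in $\cG_d^{\CY}$.

\subsection{Affine modifications}

\begin{definition}
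A \emph{marked pair} $(V,B,A,H)$ consists of a smooth projective $V$ and divisors $B$, $A=A_1+\dots+A_r$ and $H$. We require that the $A_i$ and $H$ are smooth, possibly empty, that $B+A+H$ has simple normal crossings, and that $K_V+B+A\sim0$.
\end{definition}

Let $V^\circ$ be a variety carrying divisors $A$ and $H$, with canonical sections $s_A$ and $s_H$. Put
$$Z(V^\circ)=\{v\,s_A=s_H\}\subset\operatorname{Tot}\big(\cO(H-A)\big).$$
This commutes with base change, and it does not involve the order of the $A_i$.

\begin{lemma}\label{modif}
Given a marked pair, blow up $A_1\cap H$, then the intersection of the strict transforms of $A_2$ and $H$, and so on. Let $\widetilde V$ be the result and $\widetilde D$ the strict transform of $B+A$. Then $(\widetilde V,\widetilde D)$ is log Calabi-Yau with interior $Z(V\setminus B)$.
\end{lemma}

\begin{proof}
The first centre is a codimension two stratum of $B+A+H$ which lies on exactly one component of $B+A$. So $K+B+A$ pulls back, and the strict transforms again form a marked pair. In the first blow-up, the complement of the strict transform of $A_1$ is $\{v_1s_{A_1}=s_H\}$. There the strict transform of $H$ is $\{v_1=0\}$. The later steps adjoin $v_i$ with $v_is_{A_i}=v_{i-1}$. Eliminating $v_1,\dots,v_{r-1}$ gives $Z(V\setminus B)$.
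\end{proof}

\begin{lemma}\label{family}
Let $(\cV,\mathcal{B}+\mathcal{A}+\mathcal{H})$ be a degeneration in which $\mathcal{H}$ and the summands of $\mathcal{A}=\sum\mathcal{A}_i$ are smooth, and $K_\cV+\cV_0+\mathcal{B}+\mathcal{A}\sim0$. Let $U_J$ be the pieces of $(\cV,\mathcal{B})$, marked by the pullbacks of $\mathcal{A}$ and $\mathcal{H}$. Then
$$[Z(\cV_t\setminus\mathcal{B})]=\sum_J(-1)^{|J|-1}[Z(U_J)].$$
\end{lemma}

\begin{proof}
Carry out the blow-ups of Lemma \ref{modif} on the total space. The centres are transverse to the strata of $\cV_0$, so the components of $\cV_0$ pull back to those of the new central fibre. We obtain a Calabi-Yau degeneration with open part $Z(\cV\setminus\mathcal{B})$ and pieces $Z(U_J)$.
\end{proof}

Apply this to the deformation to the normal cone of $A_i$, taking strict transforms of all the divisors. With $V^\circ=V\setminus B$ we get
\begin{equation}\label{cycone}
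[Z(V^\circ)]=[Z(V^\circ\setminus A_i)]+[Z(N)]-[Z(N^\times)].
\end{equation}
Here $N$ is the normal bundle of $A_i\cap V^\circ$. The divisor $A_i$ is replaced by the zero section in $N$ and by the empty divisor in the other two terms. The remaining markings are pulled back. Each term again comes from a marked pair, so \eqref{cycone} can be iterated.

\subsection{Local models}
Let $P$ be a lattice polytope of dimension $n$, regarded in its own affine lattice. A Laurent polynomial $f$ on $\bT^n$ with Newton polytope $P$ is \emph{nondegenerate} if none of its truncations to the faces of $P$, including $P$ itself, has a singular zero. Equivalently, $\{f=0\}$ is transverse to all orbits of a smooth projective toric variety whose fan refines the normal fan of $P$. For $k\geq1$ put
$$M_k(f)=\{v_1\cdots v_k=f(x)\}\subset\bA^k\times\bT^n.$$
This is $Z(\bA^{k-1}\times\bT^n)$, where $A$ is the union of the coordinate hyperplanes and $H=\{f=0\}$. By Lemma \ref{modif} it is an open Calabi-Yau variety. For $n+k\leq d+1$ we set
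$$\mu_k(P)=[M_k(f)\times\bT^{d+1-k-n}].$$
Nondegeneracy is a Zariski open condition, so Lemma \ref{family}, applied to pencils, shows that this class is independent of $f$. It depends only on the lattice equivalence class of $P$.

Put $z_0=0$, and call the linear forms $z_i-z_j$ on $\mathbf{R}^n$, for distinct $i,j\in\{0,\dots,n\}$, \emph{roots}. Any linearly independent set of roots is part of a basis of the dual lattice. A polytope is \emph{alcoved} \cite{LaP} if it is defined by inequalities $\rho(z)\leq b$ with $\rho$ a root and $b\in\bZ$. Alcoved polytopes are lattice polytopes. One of lower dimension is alcoved in its own affine span, as one sees by eliminating coordinates. A dilated standard simplex is equivalent to $\{0\leq z_1\leq\dots\leq z_n\leq b\}$, so products of such simplices are alcoved.

We write $E_P(m)$ for the Ehrhart polynomial, which counts the lattice points of $mP$.

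\begin{lemma}\label{ehrhart}
For each $k$ there is a linear map $\lambda_k:\bQ[m]\to\cG_d^{\CY}\otimes\bQ$ such that $\mu_k(P)=\lambda_k(E_P)$ for all alcoved $P$ of dimension at most $d+1-k$.
\end{lemma}

\begin{proof}
Let $P\subset\mathbf{R}^n$ have dimension $n$. Suppose a hyperplane $\{\rho=b\}$, with $\rho$ a root and $b\in\bZ$, meets its interior. It cuts $P$ into alcoved polytopes $P_+$ and $P_-$ with common facet $P_0$. We show that
\begin{equation}\label{cut}
\mu_k(P)=\mu_k(P_+)+\mu_k(P_-)-\mu_k(P_0).
\end{equation}

Put $\psi(z)=\max(0,\rho(z)-b)$, and consider the lattice polyhedron
$$\widehat P=\{(z,s):z\in P,\ s\geq\psi(z)\}.$$
Its inward facet normals are $(0,1)$, $(-\rho,1)$ and some vectors $(\rho',0)$ with $\rho'$ a root. Any linearly independent set of these is part of a lattice basis. Indeed, if both of the first two occur, we can replace the second by $(\rho,0)$.

The normal fan has a projective simplicial refinement without new rays \cite[Proposition 11.1.7]{CLS}, and this refinement is therefore smooth. Its toric variety $\cV$ is projective over $\bA^1$. The central fibre is reduced, with two components which meet. Let $\mathcal{B}$ be the rest of the toric boundary.

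The monomials $x^zt^{\psi(z)}$, for $z\in P\cap\bZ^n$, include the vertices of $\widehat P$. Hence they span a linear system on $\cV$ without base points. A general member $\mathcal{H}$ is transverse to all orbits. It cuts out nondegenerate hypersurfaces with Newton polytope $P$ in the general fibre, $P_\pm$ in the two components, and $P_0$ in their intersection.

Now multiply by $(\bP^1)^{d-n}$. Take for $\mathcal{A}$ the divisors over $0$ in the first $k-1$ factors, and add the remaining toric divisors of these $d-n$ factors to $\mathcal{B}$. Every torus bundle over a torus is trivial, so Lemma \ref{family} gives \eqref{cut}.

Ehrhart polynomials satisfy the same relation \eqref{cut}. Repeated cuts reduce any alcoved polytope to closed faces of the arrangement of all the hyperplanes $\{\rho=b\}$. These faces are unimodular simplices. The Ehrhart polynomials $\binom{m+n}{n}$ of the unimodular simplices $\Delta_n$ form a basis of $\bQ[m]$. So we may define $\lambda_k$ by sending $\binom{m+n}{n}$ to $\mu_k(\Delta_n)$ for $n\leq d+1-k$, and to $0$ otherwise.
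\end{proof}

\subsection{The decomposition}
Let $Y$ be a product of projective spaces of dimension $d+1$, with toric divisors $D_1,\dots,D_r$. Let $X\subset Y$ be a general anticanonical hypersurface. For a set of indices $\tau$ with $D_\tau=\bigcap_{i\in\tau}D_i$ non-empty, let $P_\tau$ be the polytope of $-K_Y|_{D_\tau}$. It is a product of dilated simplices of total dimension $d+1-|\tau|$. Terms with $D_\tau=\emptyset$ are omitted from all sums.

\begin{theorem}\label{decomp}
In $\cG_d^{\CY}$ we have
$$[X]=\sum_{\tau\neq\emptyset}\ \sum_{k=1}^{|\tau|}(-1)^{|\tau|-k}\binom{|\tau|}{k}\,\mu_k(P_\tau).$$
\end{theorem}

\begin{proof}
Apply Lemma \ref{modif} to the marked pair $(Y,\emptyset,\sum D_i,X)$. On $\widetilde Y$, the strict transforms $\widetilde X\cong X$ and $\sum\widetilde D_i$ are disjoint and linearly equivalent. They are therefore fibres of a morphism $\widetilde Y\to\bP^1$. This is a Calabi-Yau degeneration of $X$ with central fibre $\sum\widetilde D_i$.

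We describe its piece $U_J$. Let $j=\min J$. The blow-ups with index $i<j$ have centres transverse to $D_J$, and they modify $D_J$ as in Lemma \ref{modif}. The $j$th centre is a divisor in the transform of $D_j$, so the $j$th blow-up does not change that transform. It separates the transforms of $D_j$ and $X$, so the later centres are disjoint from $\widetilde D_j$. In particular, for $i>j$ the divisor $\widetilde D_i$ is the pullback of $D_i$ near $\widetilde D_j$.

It follows that $U_J=Z(R_J)$, where $R_J$ is the fibre product of the bundles $\cO(D_i)^\times$, $i\in J\setminus\{j\}$, over
$$D_J\setminus\bigcup_{i>j,\ i\notin J}D_i.$$
The markings are the pullbacks of $A_i=D_i$ for $i<j$ and of $H=X$. Compactifying the fibres by copies of $\bP^1$ gives a marked pair.

Apply \eqref{cycone} to $A_1,\dots,A_{j-1}$ in turn. The resulting terms are indexed by $I'\subset I\subset\{1,\dots,j-1\}$: we use $N$ for the indices in $I'$, and $N^\times$ for those in $I\setminus I'$. The term for $(I',I)$ is the modification of a product of line bundles and punctured line bundles over the open orbit of $D_{I\cup J}$. All these bundles are trivial, and $X$ cuts out a nondegenerate hypersurface in that orbit. Hence
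$$[U_J]=\sum_{I'\subset I}(-1)^{|I|-|I'|}\mu_{|I'|+1}(P_{I\cup J}).$$

Now substitute in \eqref{glue}. For a fixed $\tau=I\cup J$, the set $J$ is a final segment of $\tau$, of any size $s$ from $1$ to $|\tau|$. The coefficient of $\mu_k(P_\tau)$ is thus
$$\sum_{s=1}^{|\tau|}(-1)^{s-1}(-1)^{|\tau|-s-k+1}\binom{|\tau|-s}{k-1}=(-1)^{|\tau|-k}\binom{|\tau|}{k}.\qedhere$$
\end{proof}

\begin{example}
Take Euler numbers for the quintic threefold. The only non-zero contributions are $-25$ from $\mu_2$ of each of the ten triangles, and $5$ from $\mu_3$ of each of the ten edges. The total is $-200$, as it should be.
\end{example}

\begin{proof}[Proof of Theorem \ref{thmglue}(2)]
Combinations of the $\chi^p$ extend by Lemma \ref{consistent}. For the converse, write $p_n$ for the $n$th power sum of the Chern roots. Suppose that $F$ satisfies the gluing formula and equals $\int\Pi(p_2,\dots,p_d)$ on compact Calabi-Yau $d$-folds. After composing with a linear projection, we may assume that $F$ has rational values.

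For $Y$ and $X$ as above, put
$$W_Y(m,u)=\sum_\tau u^{|\tau|}E_{P_\tau}(m)=\sum_\tau u^{|\tau|}\chi\big(D_\tau,\cO(-mK_Y)\big),$$
where $\tau=\emptyset$ is included. By Theorem \ref{decomp} and Lemma \ref{ehrhart}, there is a linear functional $\varepsilon$ on $\bQ[m,u]$, \emph{independent of $Y$}, such that $F(X)=\varepsilon(W_Y)$.

Define $R(x)$, $b_n(u)\in\bQ[u]$ and $\beta$ by
\begin{gather*}
R(x)=\frac{x}{1-e^{-x}}+ux=\exp\Big((u+\tfrac12)x+\sum_{n\geq2}b_n(u)x^n\Big),\\
\beta=\exp\Big(\sum_{n\geq2}b_n(u)p_n\Big).
\end{gather*}
Let $\delta_i=c_1(\cO(D_i))$. The bundle $T_Y$ is stably $\bigoplus\cO(D_i)$ in $K$-theory, and $\operatorname{ch}\cO_{D_\tau}=\prod_{i\in\tau}(1-e^{-\delta_i})$. So Riemann--Roch gives
$$W_Y=\int_Ye^{mp_1}\prod_iR(\delta_i)=\int_Ye^{(m+u+\frac12)p_1}\beta.$$
On the other hand, adjunction gives
$$F(X)=\int_Yp_1\,\Pi(p_2-p_1^2,\dots,p_d-p_1^d).$$

Products of projective spaces span rational complex cobordism. Therefore
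$$p_1\,\Pi(p_2-p_1^2,\dots,p_d-p_1^d)=\varepsilon\Big(\big[e^{(m+u+\frac12)p_1}\beta\big]_{d+1}\Big)$$
as polynomials in the independent variables $p_1,\dots,p_{d+1}$. The subscript denotes the part of that degree. Comparing the terms linear in $p_1$ yields
$$\Pi(p_2,\dots,p_d)=\varepsilon\big((m+u+\tfrac12)[\beta]_d\big).$$
Thus $\Pi$ is a linear combination of the coefficients of the powers of $u$ in $[\beta]_d$.

Finally, let $M$ be any compact Calabi-Yau $d$-fold, with Chern roots $x_i$. Since $p_1=0$,
$$\int_M\beta=\int_M\prod_i\frac{x_i(1+u-ue^{-x_i})}{1-e^{-x_i}}=\sum_p(1+u)^{d-p}(-u)^p\chi^p(M).$$
So $\int_M\Pi$ is a fixed linear combination of the $\chi^p(M)$.
\end{proof}

\section{Chern numbers of pairs}

\subsection{The universal genus}
Let $(X,D)$ be a log pair with boundary classes $\delta_j$. In this section $p_n$ is the $n$th power sum of the Chern roots of $T_X(-\log D)$, and $s_n=\sum_j\delta_j^n$. In $K$-theory,
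$$T_X=T_X(-\log D)+\sum_j(\cO(D_j)-\cO).$$
So Chern numbers of pairs are exactly the integrals of polynomials in the $p_n$ and $s_n$.

\begin{definition}
Let $\bL=\bQ[k_1,k_2,\dots,l_1,l_2,\dots]$, with $k_n$ and $l_n$ of degree $n$. Let $\bL^{\CY}=\bL/(k_1)$. Put
$$\Phi(X,D)=\exp\sum_n(k_np_n+l_ns_n),\qquad\langle X,D\rangle=\int_X\Phi(X,D)\in\bL.$$
\end{definition}

The class $\langle X,D\rangle$ is multiplicative, and Chern numbers of $d$-dimensional pairs are the linear functionals on $\bL_d$. For a log Calabi-Yau pair $p_1=0$, so $k_1$ does not occur and we regard the class as an element of $\bL^{\CY}$. We use the series
$$Q(t)=tK(t)=\exp\sum_n k_nt^n,\qquad\Lambda(t)=tL(t)=\exp\sum_n l_nt^n.$$
Thus $\Phi(X,D)$ is the multiplicative class $Q$ of $T_X(-\log D)$ times $\prod_j\Lambda(\delta_j)$.

Let $I\subset\bL$ be the span of the differences $\langle X,D\rangle-\langle X',D'\rangle$ with $X^*\cong X'^*$. Define $I^{\CY}\subset\bL^{\CY}$ in the same way from log Calabi-Yau pairs. The Chern numbers which depend only on the interior are the functionals on $(\bL/I)_d$, respectively on $(\bL^{\CY}/I^{\CY})_d$.

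\begin{lemma}
The subspaces $I$ and $I^{\CY}$ are ideals.
\end{lemma}

\begin{proof}
Modulo decomposable elements, the class of an $n$-dimensional pair is $k_n\int p_n+l_n\int s_n$. We compute this for three pairs.
\begin{itemize}
\item For $\bP^n$ with its toric boundary it is $(n+1)l_n$.
\item For $\bP^n$ with empty boundary it is $(n+1)k_n$.
\item For a hypersurface of degree $n+2$ in $\bP^{n+1}$ with empty boundary it is $(n+2)\big(n+2-(n+2)^n\big)k_n$, which is non-zero for $n\geq2$.
\end{itemize}
Taking products, we see that log pairs span $\bL$ and log Calabi-Yau pairs span $\bL^{\CY}$. Multiplying by a fixed pair preserves isomorphisms of interiors.
\end{proof}

\subsection{Three relations}
We need a standard blow-up formula, cf.\ \cite{Alu}.

\begin{lemma}\label{blow}
Let $A,H\subset V$ be transverse smooth divisors with classes $a,h$. Let $\pi:\widetilde V\to V$ be the blow-up of $A\cap H$, with exceptional divisor $E$ of class $e$. Then, omitting pullbacks,
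$$T_{\widetilde V}=T_V+\cO(A-E)+\cO(H-E)+\cO(E)-\cO(A)-\cO(H)-\cO$$
in $K$-theory. For a power series $g$ with coefficients pulled back from $V$,
$$\pi_*g(e)=\frac{a\,g(h)-h\,g(a)}{a-h}.$$
\end{lemma}

\begin{proof}
The blow-up is the zero locus in $\bP(\cO(A)\oplus\cO(H))$ of a section of the tautological quotient bundle. The tautological subbundle restricts to $\cO(E)$. This gives the first formula, and also the relation $(e-a)(e-h)=0$. Reduce $g$ modulo this relation, and use $\pi_*1=1$ and $\pi_*e=0$.
\end{proof}

The identities below are between power series divided by products of rational linear forms. Such forms are not zero divisors over any $\bQ$-algebra.

\begin{lemma}\label{relations}
In both $\bL/I$ and $\bL^{\CY}/I^{\CY}$ we have
\begin{equation}\label{R1}
L(a)L(b)=L(a-b)L(b)+L(b-a)L(a).
\end{equation}
In $\bL/I$ we have
\begin{equation}\label{R2}
K(h)L(a)=L(a-h)L(h)+K(h-a)L(a).
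\end{equation}
In $\bL^{\CY}/I^{\CY}$ the following expression is symmetric in $a$ and $b$:
\begin{multline}\label{R3}
S(h,a,b)=\frac{1}{K(h)L(a)L(b)}\Big(K(h)L(a-h)L(b)\\
+K(a)K(h-a)L(a+b-h)+K(a)K(b)K(h-a-b)\Big).
\end{multline}
\end{lemma}

\begin{proof}
Let $V=\bP^i\times\bP^j\times\bP^m$ with its toric boundary $D$, and let $h,a,b$ be the three hyperplane classes. Let $H$ be a general divisor of class $h$, and let $A_1,A_2$ be components of $D$ of classes $a,b$. A divisor is understood to be empty when its factor is a point.

We shall find three comparisons of pairs over $V$ with isomorphic interiors. In each, the difference of classes is $\int_V\Phi(V,D)\Gamma(h,a,b)$, for a power series $\Gamma$ independent of $i,j,m$. Since $\Phi(V,D)$ has constant term $1$, this integral is the coefficient of $h^ia^jb^m$ in $\Gamma$ plus multiples of coefficients of lower degree. By induction on degree, all coefficients of $\Gamma$ then lie in the ideal.

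\emph{First comparison.} Blow up $A_1\cap A_2$ and take the total transform of $D$. This pair is log Calabi-Yau and has the same interior as $(V,D)$. By Lemma \ref{blow}, $\Phi$ is multiplied by
$$\frac{\Lambda(a-e)\Lambda(b-e)\Lambda(e)}{\Lambda(a)\Lambda(b)}.$$
Its pushforward is the right side of \eqref{R1} divided by the left side. This proves \eqref{R1}.

\emph{Second comparison.} Blow up $A_1\cap H$ and take the total transform of $D$. The interior is again unchanged, and $\Phi$ is multiplied by
$$\frac{Q(h-e)\Lambda(a-e)\Lambda(e)}{Q(h)\Lambda(a)}.$$
Its pushforward is the right side of \eqref{R2} divided by the left side. This proves \eqref{R2}.

\emph{Third comparison.} Apply Lemma \ref{modif} to the marked pair with $A=A_1+A_2$ and $B=D-A$. With exceptional classes $e_1$ and $e_2$, the class $\Phi$ is multiplied by
$$\frac{Q(h-e_1-e_2)\,Q(e_1)\,Q(e_2)\,\Lambda(a-e_1)\,\Lambda(b-e_2)}{Q(h)\,\Lambda(a)\,\Lambda(b)}.$$
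If $t\varphi(t)$ is a power series with constant term $1$, then Lemma \ref{blow} gives
$$\pi_*\frac{(h-e)\varphi(h-e)\,Q(e)\Lambda(a-e)}{\Lambda(a)}=h\,(\mathsf{B}_a\varphi)(h),$$
where
$$(\mathsf{B}_a\varphi)(h)=\frac{K(h)L(a-h)+K(a)\varphi(h-a)}{L(a)}.$$
The series $h\,(\mathsf{B}_a\varphi)(h)$ again takes the value $1$ at $h=0$. Apply this formula first to the second blow-up, whose divisors have classes $b$ and $h-e_1$, and then to the first. The pushforward to $V$ is
$$(\mathsf{B}_a\mathsf{B}_bK)(h)/K(h)=S(h,a,b).$$
Exchanging $A_1$ and $A_2$ gives a second log Calabi-Yau pair with the same interior, so we may take $\Gamma=S(h,a,b)-S(h,b,a)$.
\end{proof}

\subsection{Solving the relations}
Put $w=1/L$ and $c=2l_1$. Dividing \eqref{R1} by $L(a)L(b)$ and setting $a=b+t$ gives
$$w(b+t)L(t)+w(b)L(-t)=1.$$
The coefficient of $t^0$ is the equation $w'+cw=1$. Since $w(0)=0$, in both quotient rings we have
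\begin{equation}\label{todd}
L(t)=\frac{c}{1-e^{-ct}}=\frac1t+\frac c2+\frac{c^2t}{12}-\frac{c^4t^3}{720}+\cdots.
\end{equation}
This series satisfies
\begin{equation}\label{add}
L(t)+L(-t)=c,\qquad L(s)L(t)=L(s+t)\big(L(s)+L(t)-c\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmlocal}(1)]
By \eqref{add}, relation \eqref{R2} becomes
$$K(h)-K(h-a)=L(h)-L(h-a).$$
So $K-L$ is constant, and $\bL/I$ is generated by $c$ and $k_1$. Its part of degree $d$ has dimension at most $d+1$. The $d+1$ Chern numbers $\chi^p$ depend only on the interior, and they are linearly independent on the varieties $\bA^{d-j}\times\bT^j$. They therefore span the dual of $(\bL/I)_d$.
\end{proof}

For the Calabi-Yau case put
$$\Psi(a)=K(a)K(h-a)-K(h)\big(L(a)+L(h-a)\big).$$
By \eqref{add} we have $L(a-h)L(b)=L(a+b-h)\big(L(b)-L(h-a)\big)$. So whenever $L$ has the form \eqref{todd},
\begin{equation}\label{comm}
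S(h,a,b)-S(h,b,a)=\frac{L(a+b-h)\big(\Psi(a)-\Psi(b)\big)}{K(h)L(a)L(b)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmlocal}(2)]
We may assume $d\geq1$. In $\bL^{\CY}/I^{\CY}$, Lemma \ref{relations} and \eqref{comm} show that $\Psi(a)$ is independent of $a$. Expand it in powers of $a$, using \eqref{todd} and $K(a)=a^{-1}+k_2a+k_3a^2+\cdots$. Write
$$v(h)=\frac{c^2}{12}-L'(h)+2k_2=h^{-2}+2k_2+\cdots.$$
This is an invertible Laurent series with coefficients in $\bQ[c,k_2]$. The vanishing of the coefficients of $a$ and $a^2$ gives
$$K''=2(v-3k_2)K,\qquad K'''=-6k_2K'+(6k_3+3v')K.$$
Differentiate the first equation and compare with the second. This gives
$$\frac{K'}{K}=\frac{v'+6k_3}{2v}.$$
Since $K'/K=-h^{-1}+\sum nk_nh^{n-1}$, every $k_n$ lies in the subring generated by $c,k_2,k_3$. Substituting this expression in $K''/K=(K'/K)'+(K'/K)^2$ gives
$$36k_3^2=(v')^2-2vv''+8v^2(v-3k_2).$$
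Taking constant terms, we see that $k_3^2$ is a polynomial in $c$ and $k_2$.

The quotient ring is thus spanned by the monomials $c^ik_2^jk_3^\epsilon$ with $\epsilon\in\{0,1\}$. Each integer $n\geq0$ other than $1$ is uniquely of the form $2j+3\epsilon$. So there are exactly $d$ such monomials of degree $d$.

It remains to show that the $\chi^p$ span a space of dimension at least $d$ on log Calabi-Yau pairs. For $n\in\{0,2,3,\dots,d\}$, let $X_n$ be a product of K3 surfaces and quintic threefolds of dimension $n$. Its Euler number is non-zero. Hence
$$\chi_y(X_n\times\bT^{d-n})=(1+y)^{d-n}\chi_y(X_n)$$
vanishes to order exactly $d-n$ at $y=-1$, and these $d$ polynomials are linearly independent.
\end{proof}

\section{Characters and the elliptic genus}

\subsection{The log chiral de Rham complex}

\begin{proof}[Proof of Theorem \ref{thmchar}]
Let $1\leq d\leq3$. On a log Calabi-Yau pair $p_1=0$. By Riemann--Roch, the $\chi^p$ and the coefficients of $\Ell_{X,D}$ are then linear combinations of
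$$\int_X\operatorname{Td}(X),\qquad\int_Xp_2\operatorname{Td}(X),\qquad\int_Xp_3\operatorname{Td}(X).$$
Only the first $d$ of these can be non-zero. We have just seen that the $\chi^p$ span a space of dimension $d$. So they span all three functions, and $\Ell_{X,D}$ is determined by $\chi_y(X^*)$.

In any dimension, Riemann--Roch shows that $G^{-d}\Ell_{X,D}$ is the specialisation of $\langle X,D\rangle$ at
$$K(t)=\frac{\theta(ye^{-t})}{G\,\theta(e^{-t})},\qquad L(t)=\frac{1}{1-e^{-t}}.$$
Thus \eqref{todd} holds with $c=1$, and \eqref{comm} applies.

Take the third comparison of Lemma \ref{relations} for $V=\bP^1\times\bP^1\times\bP^2$. The common interior of the two pairs is
$$\{v_1v_2v_3=1+x\}\times\bT,\qquad x\in\bT.$$
This is the variety of the theorem for $d=4$.

Put $\nu=a(h-a)$. Omitting terms of degree at least four in $a$ and $h$, we have
\begin{align*}
\frac{K(a)K(h-a)}{K(h)}&=\frac h\nu-2k_2h-3k_3h^2-4k_4h^3+(2k_4+2k_2^2)h\nu+\cdots,\\
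L(a)+L(h-a)&=\frac h\nu+1+\frac h{12}-\frac{h^3}{720}+\frac{h\nu}{240}+\cdots.
\end{align*}
Since $a(h-a)-b(h-b)=(a-b)(h-a-b)$, formula \eqref{comm} gives
$$S(h,a,b)-S(h,b,a)=\kappa\,hab(b-a)+\cdots,\qquad\kappa=2k_4+2k_2^2-\tfrac1{240},$$
where the omitted terms have higher degree. On $V$ we have $a^2=0$ and $\int hab^2=1$. So the two characters differ by $G^4\kappa$.

To find $\kappa$, note that
$$K(t)K(-t)=-t^{-2}-2k_2-(2k_4+2k_2^2)t^2-\cdots.$$
By $\theta(qx)=-x^{-1}\theta(x)$, this is an even elliptic function of $e^t\in\mathbf{C}^*/q^{\bZ}$, and its only pole is the double pole at $t=0$. It is therefore a constant minus the Weierstrass function
$$\wp(t)=t^{-2}+\Big(\tfrac1{240}+\sum_{n\geq1}\sigma_3(n)q^n\Big)t^2+\cdots.$$
Hence $\kappa=\sum\sigma_3(n)q^n$. For $d>4$, multiply both pairs by $d-4$ copies of $(\bP^1,\{0,\infty\})$, which has character $G$.
\end{proof}

\begin{remark}
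The two fourfolds can also be distinguished directly. By Lemma \ref{blow}, the number $c_2^2$ of the log tangent bundle is $-1$ for one and $-2$ for the other.
\end{remark}

\subsection{Extending the elliptic genus}
We use the following result of Borisov and Libgober (\cite{BL1}, Theorem 4.3 in the arXiv version), in which disconnected manifolds are allowed. If $d\leq11$ or $d=13$, the numbers $\chi^p$ determine the elliptic genus of a compact Calabi-Yau $d$-fold. In every other dimension there are two compact Calabi-Yau $d$-folds with the same $\chi^p$ and different elliptic genera. Their examples are disjoint unions of products of Calabi-Yau hypersurfaces.

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1) or (2). By Theorem \ref{thmglue}(2) or Theorem \ref{thmlocal}(2), every coefficient of the elliptic genus of compact Calabi-Yau $d$-folds is a linear combination of the $\chi^p$. The result just quoted gives (3).

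Assume (3). Since disjoint unions are allowed, the elliptic genus of a compact Calabi-Yau $d$-fold is a linear function of its $\chi_y$. Consider the rational span of the polynomials $\chi_y(X^*)$ of log Calabi-Yau $d$-folds. Choose pairs $(X_i,D_i)$ giving a basis of this space, in such a way that those with $D_i=\emptyset$ give a basis of the span of the compact examples. Define a linear map $\sigma$ on this space by
$$\sigma(\chi_y(X_i^*))=\Ell_{X_i,D_i},$$
and put $F=\sigma\circ\chi_y$. Then $F$ is local, satisfies the gluing formula, and extends the elliptic genus. Each $\Ell_{X_i,D_i}$ equals $\chi_{-y}(X_i^*)$ at $q=0$, and is a section of $\Theta^{\otimes d}$ by \cite[section 4]{Bou}. By linearity, $F$ has both properties.

Now drop the Calabi-Yau condition. By Theorems \ref{thmglue}(1) and \ref{thmlocal}(1), an extension of either kind exists if and only if the elliptic genus of smooth projective $d$-folds is a linear function of $\chi_y$. This is so for $d\leq2$, where the $\chi^p$ span all Chern numbers.

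For threefolds, the $\chi^p$ involve only $c_1c_2$ and $c_3$. The coefficient of $qy^{-1}$ in $\Ell_X$ is
$$-\chi(X,T_X)=-\tfrac12c_1^3+\tfrac{19}{24}c_1c_2-\tfrac12c_3.$$
So some rational combination of threefolds has $\chi_y=0$ and non-zero elliptic genus. Its product with $(\bP^1)^{d-3}$ has the same two properties for every $d\geq3$.
\end{proof}

\end{document}
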